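\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{defin}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\def\tg{\tilde g}

\begin{document}

\title[A short proof of the Collet--Fusy formula]{A short proof of the Collet--Fusy formula for constellations and quasi-constellations with boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the formula of Collet and Fusy for the generating function of planar $p$-constellations and quasi-$p$-constellations with boundaries of prescribed lengths (for $p=2$, bipartite and quasi-bipartite maps). The only decomposition of maps that we use is the deletion of an edge. It shows that two series are compositional inverses, and the formula follows by differentiating this relation and comparing exponents. A single computation covers constellations and quasi-constellations.
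\end{abstract}

\maketitle

\section{Introduction}

In 1962 Tutte~\cite{Tu62} counted the planar maps with prescribed face degrees, when at most two of these degrees are odd. Collet and Fusy~\cite{CF14} discovered that his formula of slicings keeps its product form when unmarked faces of even degree are allowed. Call \emph{boundary} a numbered face with a marked corner. Let $G_{\ell_1,\ldots,\ell_r}$ count the planar maps with $r\geq1$ boundaries of degrees $\ell_1,\ldots,\ell_r\geq 1$ and all other faces of even degree, with a factor $t$ per vertex and $x_i$ per non-boundary face of degree $2i$.

\begin{thm}[Collet and Fusy]\label{thm:maps}
Define $R_2$ by $R_2=t+\sum_{i\geq1}x_i\binom{2i-1}{i}R_2^i$, and let $s=\frac12(\ell_1+\cdots+\ell_r)$. If the number of odd $\ell_i$ is $0$ or $2$, then
$$
G_{\ell_1,\ldots,\ell_r}=\Big(\prod_{i=1}^r\frac{\ell_i!}{\lfloor \ell_i/2\rfloor!\,\lfloor(\ell_i-1)/2\rfloor!}\Big)\cdot\frac1s\cdot\partial_t^{\,r-2}R_2^s .
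$$
\end{thm}

Here $\partial_t^{-1}$ is the primitive that vanishes at $t=0$. The full result of~\cite{CF14} concerns \emph{hypermaps}, that is, planar maps with light and dark faces in which every edge separates faces of different colours. Fix $p\geq2$. Let $G^{(p)}_{\ell_1,\ldots,\ell_r}$ count the hypermaps with $r$ light boundaries of degrees $\ell_1,\ldots,\ell_r$, in which the dark faces have degree $p$ and the other light faces have degrees divisible by $p$, with a factor $t$ per vertex and $x_i$ per non-boundary light face of degree $pi$. Such hypermaps exist only if $p$ divides $\ell_1+\cdots+\ell_r$, which we always assume. Define $R_p$ and $\alpha$ by
\begin{equation}\label{eq:Rp}
R_p=t+\sum_{i\geq1}x_i\binom{pi-1}{i}R_p^{(p-1)i},\qquad
\alpha(\ell)=\frac{\ell!}{\lfloor\ell/p\rfloor!\,(\ell-\lfloor\ell/p\rfloor-1)!}.
\end{equation}

\begin{thm}[Collet and Fusy]\label{thm:main}
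Suppose that $p$ divides all the $\ell_i$ ($p$-constellations), or all but exactly two of them (quasi-$p$-constellations). Let $c=1$ in the first case and $c=p-1$ in the second, and let $s=\frac{p-1}{p}(\ell_1+\cdots+\ell_r)$. Then
\begin{equation}\label{eq:main}
G^{(p)}_{\ell_1,\ldots,\ell_r}=\Big(\prod_{i=1}^r\alpha(\ell_i)\Big)\cdot\frac cs\cdot\partial_t^{\,r-2}R_p^s .
\end{equation}
\end{thm}

Theorem~\ref{thm:maps} is the case $p=2$, since dark faces of degree $2$ can be collapsed to edges. At $t=1$ and $x_1=x_2=\cdots=0$ the right-hand side of~\eqref{eq:main} becomes $c\frac{(s-1)!}{(s-r+2)!}\prod_i\alpha(\ell_i)$. This contains Tutte's formula and its extension to constellations by Bousquet-M\'elou and Schaeffer~\cite{BMS00}.

The proof in~\cite{CF14} starts from the bijection with mobiles of Bouttier, Di Francesco and Guitter~\cite{BDG04}. It treats constellations by aggregating forests. It then reduces quasi-constellations to constellations through blossoming trees, with a separate argument for short boundaries. The counting formula can also be obtained by slit-slide-sew bijections~\cite{Be20,BK24}.

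In this article we prove Theorem~\ref{thm:main} from scratch, by a computation with formal power series. In Section~\ref{sec:inv} we delete an edge and find that two series $U$ and $V$ satisfy $U(V(u))=u$. In Section~\ref{sec:two} we substitute a binomial for $u$ and differentiate, which gives the series with one and two boundaries. In Section~\ref{sec:proof} a telescoping sum produces the factors $\alpha(\ell_i)$ and $c$, and further boundaries are added by differentiation. The proof is not bijective. In return it needs no geodesics, trees or algebraic curves, and it relies on no earlier enumerative result.

The closest earlier work is Eynard's solution of the two-matrix model~\cite{Ey03}, \cite[Chap.~8]{Ey16}, and our intermediate statements are known from that theory. Equation~\eqref{eq:tutte} is its loop equation, and the proof of Lemma~\ref{lem:inv} is a formal version of Eynard's derivation of the spectral curve. Lemma~\ref{lem:pole} is a special case of the rational parametrization of this curve~\cite[Thm.~8.3.1]{Ey16}. Differentiating at fixed $u$ and at fixed $v$, as in~\eqref{eq:Omega}, is a standard device there (see also~\cite{Ber03}). The formulas of Proposition~\ref{prop:two} go back in essence to~\cite{DKK93}; Albenque and Bouttier~\cite{AB25} proved them bijectively, for arbitrary face weights, by cutting hypermaps into slices. The idea of starting from two boundaries and differentiating in the $x_i$ appears in the work of Bouttier and Guitter~\cite{BG14}. Our contribution is the short route through these statements. Its main point is that, once $t$ is made invertible, the parametrization follows in a few lines from $U(V(u))=u$ by looking at a term of lowest degree. This takes the place of both the study of the curve and the slice decomposition.

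\vspace{.3cm}

\noindent{\bf Notation.} The variables that mark faces are called \emph{weights}; $t$ is not one of them. A \emph{tame series} is a formal power series in the weights whose coefficients are Laurent polynomials over $\mathbb{Q}$ in $t$ and in auxiliary variables such as $u,v,z$. We write $f\equiv f_0$ if $f$ becomes $f_0$ when all weights are set to $0$. If $f_0$ is a Laurent monomial, then $f$ has a tame reciprocal, given by a geometric series. Such an $f$ can therefore be substituted for an auxiliary variable in any tame series, and the chain rule applies. We write $O_{\geq k}$ (resp.\ $O_{\leq k}$) for any tame series in which all exponents of $z$ are at least $k$ (resp.\ at most $k$). A prime denotes the derivative in the auxiliary variable.

\section{Inversion between light and dark boundaries}\label{sec:inv}

In this section faces have arbitrary degrees, so that the two colours play the same role.

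\begin{defin}
Consider a planar map with a marked corner, whose face is called \emph{outer}, and in which each edge has a light side and a dark side. It is of \emph{type} $(m,n)$ if each inner face has all its sides of one colour, and the outer contour, read clockwise from the marked corner, consists of $m$ light sides followed by $n$ dark sides.
\end{defin}

Let $D_{m,n}$ count the maps of type $(m,n)$, with a factor $t$ per vertex and a weight $g_j$ (resp.\ $\tg_j$) per light (resp.\ dark) inner face of degree $j$. Thus $D_{0,0}=t$, and $D_{m,0}$ counts hypermaps with one light boundary of degree $m$. Light and dark sides are equally numerous, so
\begin{equation}\label{eq:balance}
m+(\text{total light inner degree})=n+(\text{total dark inner degree}).
\end{equation}
Hence a monomial in the weights determines $m-n$, and for given $m$ it is carried by finitely many maps. It follows that
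$$
V(u)=\sum_{j\geq1}g_ju^{j-1}+\sum_{m\geq0}\frac{D_{m,0}}{u^{m+1}},\qquad
U(v)=\sum_{j\geq1}\tg_jv^{j-1}+\sum_{n\geq0}\frac{D_{0,n}}{v^{n+1}}
$$
are tame, with $V\equiv t/u$ and $U\equiv t/v$.

\begin{lem}\label{lem:inv}
We have $U(V(u))=u$.
\end{lem}

\begin{proof}
In a map of type $(m,n+1)$, delete the edge that carries the first dark side of the outer contour. If its light side lies in an inner face of degree $j$, this face merges with the outer face and we get a map of type $(m+j-1,n)$. Otherwise the edge is a bridge, with some number $i<m$ of light sides between its two sides, and we get two maps, of types $(i,0)$ and $(m-1-i,n)$. In both cases the types tell where to put the edge back. So for $m,n\geq0$,
\begin{equation}\label{eq:tutte}
D_{m,n+1}=\sum_{j\geq1}g_jD_{m+j-1,n}+\sum_{i=0}^{m-1}D_{i,0}D_{m-1-i,n}.
\end{equation}
Let $D=1+\sum_{m,n\geq0}D_{m,n}u^{-m-1}v^{-n-1}$. This series is not tame, but it can be multiplied by tame series. Equation~\eqref{eq:tutte} says that $u^{-m-1}$ has the same coefficient in $vD$ and in $V(u)D$, for all $m\geq0$. So only nonnegative powers of $u$ remain in $A:=(v-V(u))D$, namely
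$$
A=v-\sum_{j\geq1}g_j\Big(u^{j-1}+\sum_{m=0}^{j-2}\sum_{n\geq0}D_{m,n}u^{j-2-m}v^{-n-1}\Big).
$$
By~\eqref{eq:balance}, a monomial in the weights occurs here for finitely many $(j,m,n)$. Hence $A$ is tame, and $A\equiv v$. Reflecting the maps and exchanging the colours shows that $B:=(u-U(v))D$ is tame too. We may therefore substitute $v=V(u)$ in the identity
$$
(u-U(v))\,A=(v-V(u))\,B.
$$
The right-hand side vanishes, and $A(u,V(u))\equiv t/u$ is invertible.
\end{proof}

\section{One and two boundaries}\label{sec:two}

From now on all series are evaluated at
\begin{equation}\label{eq:spec}
g_{pi}=x_i\ \ (i\geq1),\qquad \tg_p=b,\qquad\text{all other $g_j$ and $\tg_j$ equal to $0$},
\end{equation}
derivatives in $g_k$ being taken before the evaluation. We keep the weight $b$ per dark face in the series $G^{(p)}$ until Section~\ref{sec:proof}. Rooted maps have no symmetries, and an inner face of degree $k$ has $k$ corners, so
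$$
G^{(p)}_\ell=D_{\ell,0},\qquad G^{(p)}_{k,\ell}=k\,\partial_{g_k}D_{\ell,0}.
$$
Define tame series $R$, $S$, $X$, $Y$ by
$$
R=t+\sum_{i\geq1}x_i\binom{pi-1}{i}S^i,\qquad S=bR^{p-1},\qquad X=z+Sz^{1-p},\qquad Y=V(X).
$$
Then $X\equiv z$ and $Y\equiv t/z$, and $U(Y)=X$ by Lemma~\ref{lem:inv}. For every $m\in\mathbb{Z}$ we have $X^m=z^m(1+Sz^{-p})^m=z^m+O_{\leq m-p}$.

\begin{lem}\label{lem:pole}
We have $Y=R/z+O_{\geq0}$.
\end{lem}

\begin{proof}
By~\eqref{eq:balance}, $D_{m,0}=0$ unless $p$ divides $m$. So all exponents of $u$ in $V$, and hence of $z$ in $Y$, are congruent to $-1$ modulo $p$. Moreover
$$
[z^{-1}]Y=t+\sum_{i\geq1}x_i\,[z^{-1}]X^{pi-1}=R.
$$
We can thus write $Y=Y_0+E$, with $Y_0=z^{-1}(R+O_{\geq p})\equiv t/z$ and $E=O_{\leq-2}$. Since $1/Y_0=O_{\geq1}$, we have $U(Y_0)=bY_0^{p-1}+O_{\geq1}=Sz^{1-p}+O_{\geq1}$. Therefore
$$
U(Y)-U(Y_0)=X-U(Y_0)=O_{\geq1}.
$$
On the other hand $U(Y)-U(Y_0)=EQ$, where $Q$ is the divided difference of $U$ at $Y$ and $Y_0$. It is tame, and $Q\equiv-z^2/t$ because $U\equiv t/v$. Suppose that $E\neq0$, and take a monomial in the weights, of least total degree, whose coefficient $e$ in $E$ is nonzero. Its coefficient in $EQ$ is $-z^2e/t$, which is nonzero and contains no positive power of $z$. This contradicts $EQ=O_{\geq1}$.
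\end{proof}

\begin{prop}\label{prop:two}
For all $k,\ell\geq1$,
$$
\partial_tG^{(p)}_\ell=[z^0]X^\ell,\qquad
G^{(p)}_{k,\ell}=\sum_{h\geq1}h\,\big([z^h]X^k\big)\big([z^{-h}]X^\ell\big).
$$
\end{prop}

\begin{proof}
Let $\delta$ be $\partial_t$ or $k\,\partial_{g_k}$, acting on $V$ and $U$ with $u$ and $v$ fixed. Differentiating Lemma~\ref{lem:inv} gives $(\delta U)(V)+U'(V)\,\delta V=0$ and $U'(V)V'=1$. Hence $\delta V=-(\delta U)(V)\,V'$. Evaluating at~\eqref{eq:spec}, substituting $u=X$ and multiplying by $X'$, we get
\begin{equation}\label{eq:Omega}
\Omega:=(\delta V)(X)\,X'=-(\delta U)(Y)\,Y'.
\end{equation}
We have $\delta U=\sum_{n\geq0}\delta D_{0,n}\,v^{-n-1}$, while $1/Y=O_{\geq1}$ and $Y'=O_{\geq-2}$ by Lemma~\ref{lem:pole}. We now compare the two expressions of $\Omega$.
\begin{itemize}
\item For $\delta=\partial_t$, the first is $1/z+O_{\leq-2}$ and the second is $O_{\geq-1}$. So $\Omega=1/z$.
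\item For $\delta=k\,\partial_{g_k}$ we have $\delta D_{0,0}=0$. The first is $(X^k)'+O_{\leq-2}$ and the second is $O_{\geq0}$. So $\Omega=\sum_{h\geq1}h\,\big([z^h]X^k\big)z^{h-1}$.
\end{itemize}
Finally, $[z^{-1}]X^mX'$ is $1$ for $m=-1$, and is $0$ for other $m\in\mathbb{Z}$ since $X^mX'$ is then a derivative. Hence $\delta D_{\ell,0}=[u^{-1}]\,u^\ell\,\delta V=[z^{-1}]\,X^\ell\,\Omega$, which gives both formulas.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

In each of $R$, $S$ and $G^{(p)}_{\ell_1,\ldots,\ell_r}$, the monomial in the $x_i$ determines the exponent of $b$. So we may set $b=1$, and then $R=R_p$ and $S=R_p^{p-1}$.

\subsection{One boundary}
For $\ell=pd$ we have $s=(p-1)d$, and Proposition~\ref{prop:two} gives $\partial_tG^{(p)}_\ell=\binom{pd}{d}S^d=\alpha(\ell)R_p^s/s$. This is~\eqref{eq:main}, as $G^{(p)}_\ell$ vanishes at $t=0$.

\subsection{Two boundaries}
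Let $k+\ell=pd$, so that again $s=(p-1)d$, and let $a=\lfloor k/p\rfloor$. Putting $h=k-pi$ in Proposition~\ref{prop:two}, we get
$$
G^{(p)}_{k,\ell}=R_p^s\,\sum_{i=0}^{a}(k-pi)\binom ki\binom{\ell}{d-i}.
$$
This sum telescopes. Let $T_i=(k-i)\binom ki(d-i)\binom{\ell}{d-i}$, with $T_{-1}=0$. Then $T_{i-1}=i\binom ki(\ell-d+i)\binom{\ell}{d-i}$, so that
$$
T_i-T_{i-1}=d\,(k-pi)\binom ki\binom{\ell}{d-i}.
$$
The sum is therefore $T_a/d$. Now $(k-a)\binom ka=\alpha(k)$, and $j:=d-a$ equals $\lceil\ell/p\rceil$. The factor $j\binom\ell j=\frac{\ell!}{(j-1)!\,(\ell-j)!}$ equals $\alpha(\ell)/(p-1)$ if $p$ divides $\ell$, and $\alpha(\ell)$ otherwise. In both cases $T_a/d=\alpha(k)\alpha(\ell)\,c/s$, which is~\eqref{eq:main} for $r=2$.

\subsection{More boundaries}
Both sides of~\eqref{eq:main} are symmetric in the $\ell_i$. It thus suffices to show that, for $r\geq2$, the formula is preserved when a boundary of degree $pi$ is added. On the left-hand side this amounts to applying $pi\,\partial_{x_i}$. Differentiating the equation for $R_p$ in~\eqref{eq:Rp} with respect to $x_i$ and to $t$ shows that $\partial_{x_i}R_p=\binom{pi-1}{i}R_p^{(p-1)i}\,\partial_tR_p$. Since $pi\binom{pi-1}{i}=\alpha(pi)$, we obtain
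$$
pi\,\partial_{x_i}\frac{R_p^s}{s}=\alpha(pi)\,\partial_t\frac{R_p^{\,s+(p-1)i}}{s+(p-1)i}.
$$
As $\partial_{x_i}$ commutes with $\partial_t^{\,r-2}$ and $c$ is unchanged, this turns~\eqref{eq:main} for $(\ell_1,\ldots,\ell_r)$ into~\eqref{eq:main} for $(\ell_1,\ldots,\ell_r,pi)$. Theorem~\ref{thm:main} follows by induction on $r$, and with it Theorem~\ref{thm:maps}.\qed

\begin{thebibliography}{99}

\bibitem{AB25}
M.~Albenque and J.~Bouttier.
\newblock The slice decomposition of planar hypermaps.
\newblock arXiv:2509.06850, 2025.

\bibitem{Ber03}
M.~Bertola.
\newblock Free energy of the two-matrix model/dToda tau-function.
\newblock arXiv:hep-th/0306184, 2003.

\bibitem{Be20}
J.~Bettinelli.
\newblock Slit-slide-sew bijections for bipartite and quasibipartite plane maps.
\newblock arXiv:1811.07845, 2018.

\bibitem{BK24}
J.~Bettinelli and D.~Korkotashvili.
\newblock Slit-slide-sew bijections for constellations and quasiconstellations.
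\newblock \emph{Proceedings of FPSAC 2024}.

\bibitem{BMS00}
M.~Bousquet-M\'elou and G.~Schaeffer.
\newblock Enumeration of planar constellations.
\newblock \emph{Adv. in Appl. Math.}, 24:337--368, 2000.

\bibitem{BDG04}
J.~Bouttier, P.~Di~Francesco, and E.~Guitter.
\newblock Planar maps as labeled mobiles.
\newblock \emph{Electron. J. Combin.}, 11:R69, 2004.

\bibitem{BG14}
J.~Bouttier and E.~Guitter.
\newblock A note on irreducible maps with several boundaries.
\newblock \emph{Electron. J. Combin.}, 21(1):P1.23, 2014.

\bibitem{CF14}
G.~Collet and \'E.~Fusy.
\newblock A simple formula for the series of constellations and quasi-constellations with boundaries.
\newblock arXiv:1205.5215.

\bibitem{DKK93}
J.-M.~Daul, V.~A.~Kazakov, and I.~K.~Kostov.
\newblock Rational theories of 2D gravity from the two-matrix model.
\newblock \emph{Nucl. Phys. B}, 409:311--338, 1993.

\bibitem{Ey03}
B.~Eynard.
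\newblock Large $N$ expansion of the 2-matrix model.
\newblock \emph{J. High Energy Phys.}, 2003(01):051.

\bibitem{Ey16}
B.~Eynard.
\newblock \emph{Counting surfaces}.
\newblock Birkh\"auser, 2016.

\bibitem{Tu62}
W.~T.~Tutte.
\newblock A census of slicings.
\newblock \emph{Canad. J. Math.}, 14:708--722, 1962.

\end{thebibliography}
\end{document}
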